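\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\fr}{\mathfrak}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Mp}{M^{\mathrm{princ}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Balanced $\SU(n)$-structures of cohomogeneity one]{The cohomogeneity one manifolds which admit balanced $\SU(n)$-structures}
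\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 53C25, 32M12}
\keywords{Balanced metrics, cohomogeneity one actions, holomorphic volume forms}

\begin{document}

\begin{abstract}
We classify the cohomogeneity one manifolds of a compact connected Lie group which carry an invariant balanced non-K\"ahler $\SU(n)$-structure, in every dimension and with no assumption on the fundamental group. We also decide when the structure can be complete. The only compact examples are tori. There are exactly four simply connected examples in dimension six, and three of them carry complete structures. This settles the case left open by Alonso and Salvatore.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J)$ be a complex $n$-manifold with a holomorphic volume form $\Psi$, and put $\nu=2^{-n}i^{n^2}\Psi\wedge\overline\Psi$. A Hermitian metric $g$ with fundamental form $\omega$ defines a \emph{balanced $\SU(n)$-structure} $(g,J,\Psi)$ if
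\begin{equation}\label{main}
d\omega^{n-1}=0,\qquad \omega^n=n!\,\nu .
\end{equation}
The structure is \emph{non-K\"ahler} if $d\omega\ne0$, which requires $n\ge3$. Such metrics are Chern--Ricci flat and solve the conformally balanced equation of the Hull--Strominger system.

Alonso and Salvatore \cite{AS} studied the structures of this kind that are invariant under a cohomogeneity one action of a compact connected Lie group $G$, with principal isotropy group $K$. Their main theorem excludes non-K\"ahler ones when $M$ is simply connected, $n=3$ and $(\fr g,\fr k)\neq(\fr{su}(2)\oplus\fr{su}(2),\Delta\RR)$. They leave the remaining pair open.

For that pair, Foscolo and Garcia-Fernandez \cite{FG} recently determined the invariant holomorphic volume forms and solved the IIB system, whose non-K\"ahler solutions do not have $|\Psi|$ constant. Without the second equation in \eqref{main}, cohomogeneity one balanced metrics are K\"ahler in the class studied by Angella and Pediconi \cite{AP}, whereas Grajales and Grama \cite{GG} found non-K\"ahler ones on projective spaces. Several individual solutions of \eqref{main} are also known. They occur on tori \cite{FWW}, on torus bundles \cite{GP}, and through a generalization of Calabi's construction \cite[Section 5]{Fei}. The left-invariant metrics on $\mathrm{SL}(2,\CC)\cong TS^3$ are solutions too \cite{FY}, and some of them are $\SU(2)^2$-invariant.

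Our aim is the full classification. Throughout, $M$ is connected of dimension $2n\geq6$, and $G$ is compact, connected and acts effectively with cohomogeneity one. We first solve \eqref{main} for an arbitrary invariant pair $(J,\Psi)$. For a principal point $p$, let $\cH_p\cong\CC^{n-1}$ be the maximal complex subspace of $T_p(Gp)$.

\begin{theoremA}
Let $J$ be a $G$-invariant complex structure and $\Psi$ a $G$-invariant holomorphic volume form on $M$.
\begin{enumerate}
\item There is a $G$-invariant balanced $\SU(n)$-structure $(g,J,\Psi)$.
\item There is a non-K\"ahler one if and only if the complex $K$-module $\cH_p$ is reducible.
\item If $G$ is abelian, there is a complete one if and only if every end of $M$ has infinite $\nu$-volume. If $G$ is not abelian, there is a complete one if and only if $\int_M\nu=\infty$ and either $M$ has a singular orbit or $\rk G-\rk K\ge3$.
\end{enumerate}
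If the conditions in \textup{(2)} and \textup{(3)} both hold, the structure can be chosen complete and non-K\"ahler.
\end{theoremA}

By a \emph{flag manifold} we mean a quotient $F=G/C$ by the centralizer of a torus, endowed with an invariant complex structure. We allow $C=G$. Let $\delta_F$ be the character by which $C$ acts on the fibre of the canonical bundle $\cK_F$ over the base point $o$. Our main result is the following.

\begin{theoremB}
The manifold $M$ admits a $G$-invariant balanced $\SU(n)$-structure if and only if it is equivariantly diffeomorphic to one of the following:
\begin{enumerate}
\item[(a)] $S^1\times G$, where $G$ is a torus;
\item[(b)] $\RR\times G/K$, where $[C,C]\subset K\subset\ker\delta_F$ for a flag manifold $F=G/C$;
\item[(c)] $G\times_H(\TT\times\fr m)$, where $G/H$ is an orientable compact rank one symmetric space of dimension at least two with isotropy representation $\fr m$, $\TT$ is a possibly trivial even-dimensional torus on which $H$ acts by translations, and $H$ is transitive on the product of $\TT$ with the unit sphere of $\fr m$;
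\item[(d)] the total space of a homogeneous holomorphic vector bundle $E$ over a complex manifold $N=G/H$, where $\det E\cong\cK_N$ equivariantly and $G$ is transitive on the unit sphere bundle.
\end{enumerate}
All invariant balanced $\SU(n)$-structures are K\"ahler in the following cases:
\begin{itemize}
\item \textup{(b)} with $\dim C/K=1$ and $F$ isotropy irreducible;
\item $TS^n$, and $T\RR\PP^n$ for odd $n$, with $\fr g=\fr{so}(n+1)$ and $n\ge4$;
\item $\CC^n$ with $G=\SU(n)$, and $\cK_F$ with $F=G/C$ an isotropy irreducible flag manifold.
\end{itemize}
In every other case there is a non-K\"ahler one. It can be chosen complete, except in \textup{(b)} with $\dim C/K=1$, where no invariant balanced $\SU(n)$-structure is complete.
\end{theoremB}

In particular, there is no compact simply connected example in any dimension. In the setting of \cite{AS} the answer is as follows.

\begin{corollaryC}
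A simply connected six-dimensional $M$ admits a $G$-invariant balanced non-K\"ahler $\SU(3)$-structure if and only if it is one of
\[
\RR\times\SU(2)^2/\Delta\mathrm U(1),\qquad TS^3,\qquad \cO_{\CC\PP^1}(-1)^{\oplus2},\qquad \cK_{\CC\PP^1\times\CC\PP^1},
\]
with the standard action of $\SU(2)^2$ modulo its finite kernel. Complete ones exist on the last three manifolds and not on the first.
\end{corollaryC}

Section 2 collects the background. In Section 3 we describe the pairs $(J,\Psi)$ by means of a holomorphic map from $M$ to a representation of $G$. This map lifts the anticanonical fibration, which was applied to hypersurface orbits in \cite{HS,AHR}. Theorem A is proved in Section 4, and Theorem B and Corollary C in Section 5.

\section{Preliminary notions}

\subsection{Cohomogeneity one manifolds}
We refer to \cite[Section 2]{AS} for the basic theory, and write $\Mp$ for the union of the principal orbits. If $M$ is non-compact, then either $M\cong\RR\times G/K$, or $M$ is equivariantly diffeomorphic to the normal bundle of its only non-principal orbit $N$. In the second case $G$ is transitive on the unit normal bundle. Near $N$, the smooth invariant functions are then the smooth functions of the squared distance to $N$, so they are all critical along $N$. We call $N$ \emph{singular} if it has codimension at least two.

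We shall use three classical results.
\begin{enumerate}
\item[(R1)] \cite{KN,Mo} Let $\cO$ be a $G^\CC$-orbit in a unitary representation of $G$. Let $w$ be a critical point of $|\cdot|^2$ on $\cO$, and $H=G_w$. Then $\cO$ is closed, the critical set is $Gw$ and consists of minima, and $G^\CC_w=H^\CC$. With $\fr m=\fr h^\perp\subset\fr g$, the map $G\times_H\fr m\to\cO$, $[g,X]\mapsto g\exp(iX)w$, is a diffeomorphism.
\item[(R2)] \cite{Ak} If $S\subset G^\CC$ is an algebraic subgroup and $G^\CC/S$ has two ends, then $S$ is the kernel of a non-trivial character $\chi\colon P\to\CC^*$ of a parabolic subgroup.
\item[(R3)] \cite{Wa,Ti} Let $G$ be transitive on the unit tangent bundle of a Riemannian manifold $Q$ of dimension at least two. Then $Q$ is a compact rank one symmetric space. The group acts as the identity component of the isometry group, as $\mathrm G_2$ on $S^6$ or $\RR\PP^6$, or as $\mathrm{Spin}(7)$ on $S^7$ or $\RR\PP^7$.
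\end{enumerate}

\subsection{Balanced $\SU(n)$-structures}
Given an invariant pair $(J,\Psi)$, a \emph{solution} is a $G$-invariant positive $(1,1)$-form satisfying \eqref{main}. We put $d^c=i(\bar\partial-\partial)$, so that $*du=d^cu\wedge\omega^{n-1}/(n-1)!$ for any Hermitian metric.

Let $u$ be an invariant function without critical points on $\Mp$, and let $V(u)$ be a function whose increments are the $\nu$-volumes between level sets of $u$. For a solution $\omega$, the coarea formula and Stokes' theorem show that the flux of $u$ through a principal orbit $\Sigma$ satisfies
\begin{equation}\label{flux}
\Phi_u:=\int_\Sigma d^cu\wedge\frac{\omega^{n-1}}{(n-1)!}=|du|^2\,\frac{dV}{du},\qquad \frac{d\Phi_u}{dV}=\tr_\omega dd^cu .
\end{equation}
The metric is complete if and only if every end is at infinite distance, that is, $\int du/|du|$ diverges at every end.

\section{Holomorphic volume forms on cohomogeneity one manifolds}

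In this section and the next, $(J,\Psi)$ is as in Theorem A. Let $\widehat X$ be the action field of $X\in\fr g$, and extend this notation to $\fr g^\CC$ by $\widehat{iX}=J\widehat X$. Fix a $G$-invariant Hermitian norm on $W=\Lambda^n(\fr g^\CC)^*$ and define
\[
\mu\colon M\to W,\qquad \mu(p)(X_1,\dots,X_n)=\Psi_p(\widehat X_1,\dots,\widehat X_n),\qquad f=|\mu|^2 .
\]
The map $\mu$ is holomorphic and $G$-equivariant, so $d\mu(\widehat X)=X\cdot\mu$ for all $X\in\fr g^\CC$.

The set $M'=\{\mu\ne0\}$ consists of the points where the fields $\widehat X$ span the tangent space. It contains all hypersurface orbits, and it is connected because its complement is a proper analytic subset. Hence $\mu$ maps $M'$ submersively into a single $G^\CC$-orbit $\cO$. For $p\in M'$ we have
\begin{equation}\label{q}
\fr q_p:=\{X\in\fr g^\CC:\widehat X_p=0\}=\{X\in\fr g^\CC:\iota_X\mu(p)=0\}.
\end{equation}

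\begin{proposition}\label{abelian}
The map $\mu$ is constant if and only if $G$ is abelian. This holds whenever $M$ is compact. In this case $M$ is $S^1\times G$ or $\RR\times G$, and there are invariant closed holomorphic $1$-forms $\alpha_j$ such that $\Psi=\alpha_1\wedge\dots\wedge\alpha_n$ and $\operatorname{Re}\alpha_1$ vanishes on the orbits.
\end{proposition}

\begin{proof}
If $G$ is abelian, then $\cO$ is a point. If $M$ is compact, then $\mu$ is constant by the maximum principle.

Suppose that $\mu$ is constant. By \eqref{q}, $\fr q=\fr q_p$ does not depend on $p$. It is therefore an ideal with $\fr q\cap\fr g=0$, and $\fr g+\fr q$ has real codimension one in $\fr g^\CC$. If $\fr g_1$ were a simple ideal of $\fr g$, then $\fr q$ would not contain $\fr g_1^\CC$, and so would project to zero in $\fr g_1^\CC$. The codimension would then be at least three. Thus $G$ is a torus.

The fields $\widehat X$ are now $G$-invariant and span every tangent space, so the action is free. Hence $M$ is a principal $G$-bundle over $S^1$ or $\RR$, necessarily trivial. The $\alpha_j$ are dual to the commuting holomorphic fields given by a suitable basis of $\fr g^\CC/\fr q$.
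\end{proof}

For the rest of the section $G$ is not abelian, so $M$ is non-compact. Put
\[
m=\dim_\CC\cO,\qquad r=n-m,\qquad \cV=\ker d\mu\subset TM' .
\]
The orbit $\cO$ is non-compact, being a complex submanifold of $W$ of positive dimension. So no $G$-orbit is open in $\cO$. It follows that $\mu$ maps each hypersurface orbit $Gp$ onto a hypersurface orbit, and that $\cV_p\subset T_p(Gp)$.

Fix a principal point $p$ with $G_p=K$. Let $L$ and $S$ be the stabilizers of $v=\mu(p)$ in $G$ and $G^\CC$. The next lemma uses the moment map, as is usual for K\"ahler manifolds of cohomogeneity one \cite{PS}.

\begin{lemma}\label{flag}
There is a flag manifold $F=G/C$ with $L\subset C$ and $[C,C]\subset K\subset\ker\delta_F$. The group $K$ acts trivially on $\cV_p$, and $\cH_p\cong T_oF\oplus\cV_p$ as complex $K$-modules. Moreover $m\ge2$ and
\[
\dim C/K=\rk G-\rk K=2r+1 .
\]
\end{lemma}

\begin{proof}
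By \eqref{q}, $\fr q_p$ is an ideal of $\fr s$. Evaluation at $p$ identifies both $\fr l/\fr k$ and $\fr s/\fr q_p$ with $\cV_p$. So the compact Lie algebra $\fr l/\fr k$ underlies a complex Lie algebra, and is therefore abelian.

Let $\zeta\colon\cO\to\fr g^*$ be the moment map of the K\"ahler form induced by $W$, and let $C$ be the stabilizer of $\zeta(v)$. The kernel of $d\zeta_v$ is the symplectic orthogonal of $T_v(Gv)$, which is a line in $T_v(Gv)$. Thus $\fr l$ has codimension one in the compact Lie algebra $\fr c$, so it is an ideal, and $[\fr c,\fr c]=[\fr l,\fr l]\subset\fr k$. As $C$ is connected of maximal rank, this gives $[C,C]\subset K$, the formula for $\dim C/K$, and the triviality of the action on $\fr l/\fr k$. Effectiveness forces $C\neq G$, so $m\ge2$.

The differential of $\zeta\circ\mu$ induces a $K$-equivariant symplectic isomorphism from $\cH_p/\cV_p$ to the tangent space of the coadjoint orbit $F=G/C$. Give $F$ the invariant complex structure compatible with its symplectic form. The compatible $K$-invariant complex structures on a symplectic vector space form a connected set, so $\cH_p/\cV_p\cong T_oF$ as complex $K$-modules. Finally, $K$ preserves $\Psi_p$ and acts trivially on $T_pM/\cH_p$, whence $K\subset\ker\delta_F$.
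\end{proof}

There are two possibilities for the cohomogeneity one manifold $\cO$.

\emph{Type I.} It has a non-principal orbit $Gw$. By (R1), $\cO$ is closed and $Gw$ is totally real of codimension $m\geq2$. Since $0\notin\cO$, we have $M'=M$.

\emph{Type II.} It is diffeomorphic to $\RR\times G/L$. By (R2), $S=\ker\chi$ for a character $\chi$ of a parabolic subgroup $P$. Since $m\geq 2$, we have $P\ne G^\CC$.

In either type, $\cO$ has an invariant function without critical points on hypersurface orbits. Pulling it back, we see that all hypersurface orbits of $M$ are principal and that $M'/G\to\cO/G$ is injective. In particular, $\mu\colon M'\to\mu(M')$ is proper. If $M$ has a singular orbit $N$, then $N=\mu^{-1}(Gw)$ in type I and $N=\mu^{-1}(0)$ in type II.

\begin{lemma}\label{volume}
The function $f$ has no critical points on $\Mp$, and the singular orbit, if there is one, is its set of minima. The sublevel sets of $f$ have finite volume, and $\int_M\nu=\infty$ if and only if $f$ is unbounded.
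\end{lemma}

\begin{proof}
All the fields $\widehat X$ preserve $\Psi$. Hence $\mu_*\nu$ is a smooth positive density on $\mu(M')$ which is annihilated by $\fr g^\CC$. The isotropy representation of $S$ therefore has determinant of modulus one on the identity component $S^0$, and so on $S$, as $S/S^0$ is finite. Thus $\mu_*\nu$ is the restriction of a $G^\CC$-invariant measure $\nu_\cO$ on $\cO$.

In type I, by (R1), it only remains to see that $\nu_\cO$ is infinite. For $X\in\fr g$ the operator $iX$ on $W$ is Hermitian, so the only recurrent points of its flow are fixed points. If $\nu_\cO$ were finite, Poincar\'e recurrence would make $\fr g$ act trivially on $\cO$, which is false.

In type II, let $\delta(b)=\det\operatorname{Ad}(b)|_{\fr p}$ for $b\in P$. The right translation $gS\mapsto gbS$ multiplies $\nu_\cO$ by $|\delta(b)|^2$. Hence $|\delta|$ is trivial on $S$, and is a nonzero real power of $|\chi|$. The function
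\[
t(gbS)=|\delta(b)|^2\qquad(g\in G,\ b\in P)
\]
identifies $\cO/G$ with $(0,\infty)$. Right translations scale $t$ and $\nu_\cO$ by the same factor, so $t_*\nu_\cO$ is a multiple of Lebesgue measure.

Decompose $v=\sum v_k$ into orthogonal eigenvectors of $P/S$, with $bv_k=\chi(b)^kv_k$. If $v_k\ne0$, then $\chi^k$ is a highest weight, so it is dominant. The weight $\delta$ is dominant and is nonzero on some coroot. Therefore $|\chi^k|=|\delta|^{e_k}$ with $e_k\ge0$. The squared norm on $\cO$ is thus the non-constant function $\sum|v_k|^2t^{e_k}$, and all the assertions follow.
\end{proof}

\begin{lemma}\label{torus}
A compact complex torus $\TT$ of dimension $r$ acts holomorphically and locally freely on $M$. It commutes with $G$ and preserves $\Psi$ and every $G$-orbit. On $M'$ the action is free, and its orbits are the components of the fibres of $\mu$.
\end{lemma}

\begin{proof}
The fields $\widehat X$ preserve $\cV$. The isotropy algebra $\fr q_p$ acts trivially on $\cV_p=\fr s/\fr q_p$, and by \eqref{q} the same holds at every point of $M'$. Hence $\nabla_{\widehat X}Y=[\widehat X,Y]$ is a well-defined flat connection on $\cV$.

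By Lemma \ref{flag}, each vector of $\cV_p$ extends to a $G$-invariant, hence parallel, section along $Gp$. Since $\pi_1(Gp)\to\pi_1(M')$ is onto, $\nabla$ has trivial monodromy. Let $\fr t\cong\CC^r$ be its space of parallel sections. These commute with all the $\widehat X$ and $J\widehat X$, so they are holomorphic. On the torus $L^0p$ they agree with action fields of the centre of $\fr l$. As $p$ is any principal point, they commute with each other.

Thus $\fr t$ acts on $M'$, and its orbits are the compact components of the fibres of $\mu$. The fixed set of an element of $\fr t$ is closed. It is also open, being preserved by the local flows of the $\widehat X$. So all stabilizers equal one lattice $\Lambda$, and we put $\TT=\fr t/\Lambda$.

Suppose that $M'\ne M$, so that we are in type II. Let $Z$ span the orthogonal complement of $\fr l$ in $\fr g\cap\fr p$. Then $[Z,\fr l]=0$, and $\log t$ varies at a constant nonzero rate along $\exp(i\RR Z)v$. By properness, the integral curve of $J\widehat Z$ through $p$ meets every orbit in $M'$. Given $Y\in\fr t$, choose $X\in\fr l$ with $\widehat X_p=Y_p$. Both fields commute with $J\widehat Z$, so they agree along this curve. As $Y$ is $G$-invariant, it is bounded near $N$, and it extends by Riemann's theorem. So the action of $\TT$ extends to $M$.

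The identity component of a stabilizer in $\TT$ is a compact connected complex group. Its isotropy representation is holomorphic, hence trivial, so this group acts trivially on $M$ and must be trivial. Finally, $a\mapsto(a^*\Psi)_x$ is holomorphic on $\TT$ for each $x\in M$, hence constant.
\end{proof}

From now on $\cV$ denotes the tangent bundle to the $\TT$-orbits on all of $M$. A form is \emph{basic} if it is $\TT$-invariant and its contractions with $\cV$ vanish. Every $G$-invariant function is basic, and basic forms of degree greater than $2m$ vanish.

Fix a smooth invariant function $\rho$ with $d\rho/df>0$ on $\Mp$. If there is a singular orbit $N$, we require $\rho$ to equal, near $N$, the squared distance to $N$ in some invariant metric. On $M'$ the form $dd^cf$ is semipositive with kernel $\cV$. Consequently,
\begin{equation}\label{levi}
dd^c\rho\ \text{ is positive definite on }\cH/\cV .
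\end{equation}

\begin{lemma}\label{kappa}
Suppose that $M$ has a singular orbit $N$. There is a closed, invariant, basic $(1,1)$-form $\kappa\geq0$ such that $\kappa^m=0$ and $\kappa+dd^c\rho$ is positive definite on $TM/\cV$ along $N$.

In type \textup{I} one can take $\kappa=0$. In type \textup{II}, $N$ is a complex submanifold, $N/\TT=G^\CC/P'$ with $P'\supset P$, and $\kappa|_{M'}$ is pulled back from $G^\CC/P$.
\end{lemma}

\begin{proof}
Along $N$, the form $dd^c\rho$ is semipositive with kernel $TN\cap JTN$. In type I this kernel is $\cV$, because $Gw$ is totally real.

In type II, $N=\mu^{-1}(0)$ is a homogeneous analytic set, hence a complex submanifold. Let $\widetilde M$ be the blow-up of $M$ along $N$. Its exceptional divisor $D$, which equals $N$ if $N$ is a divisor, is a single $G$-orbit. The projection $\cO\to G^\CC/P$ is algebraic, so its composition with $\mu$ is a meromorphic map $\varpi$ on $\widetilde M$. The indeterminacy set is a proper $G$-invariant subset of $D$, hence empty.

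The bundle $\varpi\colon D\to G^\CC/P$ has simply connected base, so its fibres are connected. They are $\TT$-invariant of dimension $r$, hence they are the $\TT$-orbits. All points of $N$ have the same finite stabilizer in $\TT$, so $N/\TT$ is a compact complex manifold. The map $D\to N\to N/\TT$ now factors through an equivariant holomorphic surjection $G^\CC/P\to N/\TT$. Thus $N/\TT=G^\CC/P'$.

The composition $\widetilde M\to G^\CC/P\to N/\TT$ descends to a holomorphic map on $M$ which extends the quotient map of $N$. Take $\kappa$ to be the pull-back of an invariant K\"ahler form on $N/\TT$. Then $\ker\kappa\cap TN=\cV$, and $\kappa^m=0$ because $\dim_\CC N/\TT<m$.
\end{proof}

If there is no singular orbit, we put $\kappa=0$.

\section{Proof of Theorem A}

\subsection{The abelian case}
Here $K$ is trivial, so $\cH_p$ is reducible. In the notation of Proposition \ref{abelian}, every invariant function $\phi$ gives a solution
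\[
\omega=\tfrac i2\Big(\alpha_1\wedge\bar\alpha_1+e^{\phi}\alpha_2\wedge\bar\alpha_2+e^{-\phi}\alpha_3\wedge\bar\alpha_3+\sum_{j>3}\alpha_j\wedge\bar\alpha_j\Big),
\]
as in \cite{FWW}. Indeed, $d\phi\wedge\alpha_1\wedge\bar\alpha_1=0$, and the only term of $\omega^{n-1}$ not containing $\alpha_1\wedge\bar\alpha_1$ has constant coefficient. This solution is non-K\"ahler when $\phi$ is not constant.

If $M$ is non-compact, then $\operatorname{Re}\alpha_1=dx$ for an invariant pluriharmonic function $x$, and $dV/dx$ is constant. By \eqref{flux}, $|dx|$ is constant for every solution. So an end is at infinite distance exactly when it has infinite volume. This proves Theorem A for abelian $G$.

From now on $G$ is not abelian. We let $V(\rho)$ be the volume of the sublevel set of $\rho$, which is finite by Lemma \ref{volume}.

\subsection{Existence}
Fix a complex basis $Y_1,\dots,Y_r$ of $\fr t$ and $(G\times\TT)$-invariant $(1,0)$-forms $\theta^a$ with $\theta^a(Y_b)=\delta_{ab}$. The forms $d\theta^a$ are basic. Put
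\[
\sigma_a=\tfrac i2\theta^a\wedge\bar\theta^a,\qquad \tau=\sigma_1\wedge\dots\wedge\sigma_r,
\]
with $\tau=1$ if $r=0$. For a basic $(2m-1)$-form $\beta$ we have
\begin{equation}\label{basic}
d(\beta\wedge\tau)=d\beta\wedge\tau .
\end{equation}

A \emph{transverse K\"ahler form} is a closed, invariant, basic $(1,1)$-form which is positive definite on $TM/\cV$. We first construct one with prescribed volume. For $r=0$ this recovers Ricci-flat K\"ahler metrics of the kind found in \cite{Ca,St,DW}.

\begin{lemma}\label{CY}
There is a smooth positive function $\varphi(\rho)$ such that $\Omega_0=\kappa+d(\varphi\,d^c\rho)$ is a transverse K\"ahler form with $\Omega_0^m\wedge\tau=m!\,\nu$.
\end{lemma}

\begin{proof}
Let $\Sigma_\rho$ denote the principal orbits. For $1\le k\le m$ put
\[
a_k(\rho)=\frac1{k!(m-k)!}\int_{\Sigma_\rho}d^c\rho\wedge(dd^c\rho)^{k-1}\wedge\kappa^{m-k}\wedge\tau .
\]
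By \eqref{levi}, $a_k\ge0$ and $a_m>0$. So on $\Mp$ the equation
\begin{equation}\label{poly}
\sum_{k=1}^m a_k(\rho)\,\varphi^k=V(\rho)
\end{equation}
has a unique positive root $\varphi$, which is simple and depends smoothly on $\rho$.

By $\kappa^m=0$, \eqref{basic} and Stokes' theorem, the integral of $\Omega_0^m\wedge\tau/m!$ between two principal orbits is the increment of the left side of \eqref{poly}. By invariance, $\Omega_0^m\wedge\tau=m!\,\nu$. The form $\Omega_0$ is positive on the complex hyperplane $\cH/\cV$ of $TM/\cV$ and has positive determinant. It is therefore positive definite.

It remains to treat a singular orbit $N$, of real codimension $\ell$ say. By Stokes' theorem, $a_k/V$ is the mean value, over a tube around $N$, of the smooth invariant function
\[
u_k=\frac{(dd^c\rho)^k\wedge\kappa^{m-k}\wedge\tau}{k!(m-k)!\,\nu}.
\]
In terms of $x=\sqrt\rho$ we have $dV=x^{\ell-1}j(x^2)\,dx$, with $j$ smooth and positive. Hence
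\[
\frac{a_k}{V}(\rho)=\frac{\int_0^1u_k(x^2\rho)\,j(x^2\rho)\,x^{\ell-1}dx}{\int_0^1j(x^2\rho)\,x^{\ell-1}dx}
\]
is smooth up to $\rho=0$, with value $u_k(0)$ there. By Lemma \ref{kappa}, these values are nonnegative and not all zero. After division by $V$, equation \eqref{poly} thus has a simple positive root at $\rho=0$ as well, and $\varphi$ is smooth on $M$. Along $N$ we have $\Omega_0=\kappa+\varphi(0)dd^c\rho$, which is positive on $TM/\cV$.
\end{proof}

Next we use the torus bundle ansatz of Goldstein and Prokushkin \cite{GP}.

\begin{lemma}\label{lift}
Let $\Omega$ be a transverse K\"ahler form, and define $\lambda>0$ by $\lambda\,\Omega^m\wedge\tau=m!\,\nu$. The $\theta^a$ can be chosen so that $d\theta^a\wedge\Omega^{m-1}=0$. For any positive invariant functions $h_a$ with $h_1\cdots h_r=\lambda^{1-m}$, the form
\[
\omega=\lambda\Omega+\sum_a h_a\sigma_a
\]
is then a solution. If it is K\"ahler, then $\lambda$ is constant.
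\end{lemma}

\begin{proof}
For an invariant function $u$ and the metric $\Omega+\sum\sigma_a$, we have $*du=d^cu\wedge\Omega^{m-1}\wedge\tau/(m-1)!$. So \eqref{basic} gives
\begin{equation}\label{lap}
\Delta u=\tr_\Omega dd^cu .
\end{equation}
The Laplacian of a connected non-compact manifold maps $C^\infty$ onto itself \cite{Ma}. By averaging, the same holds for invariant functions. Hence there are invariant complex functions $u_a$ with $d(\theta^a+\partial u_a)\wedge\Omega^{m-1}=0$. Replacing $\theta^a$ by $\theta^a+\partial u_a$ does not change $\Omega^m\wedge\tau$.

Now $\omega^n=n!\,\nu$, and
\begin{equation}\label{power}
\frac{\omega^{n-1}}{(n-1)!}=\frac{\Omega^{m-1}\wedge\tau}{(m-1)!}+\sum_a\frac{\lambda}{h_a}\,\frac{\Omega^m}{m!}\wedge\bigwedge_{b\ne a}\sigma_b .
\end{equation}
The first term is closed by the choice of the $\theta^a$. The others are closed because the product of $\Omega^m$ with any basic form of positive degree vanishes. Finally, $d\omega(Y_a,JY_a,\cdot)=dh_a$, which gives the last assertion.
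\end{proof}

Taking $\Omega=\Omega_0$ and $h_a=1$, we obtain a solution $\omega_0$. This proves (1).

\subsection{The irreducible case}
Suppose that $\cH_p$ is irreducible. Then $r=0$ by Lemma \ref{flag}. By Schur's lemma, on $\Mp$ every solution has the form $\omega=a(f)\,df\wedge d^cf+b(f)\,dd^cf$ with $b>0$. Therefore
\[
d\omega=\frac{b'-a}{b}\,df\wedge\omega,\qquad 0=d\omega^{n-1}=(n-1)\frac{b'-a}{b}\,df\wedge\omega^{n-1}.
\]
It follows that $b'=a$, and $\omega$ is K\"ahler.

\subsection{The reducible case}\label{reducible}
Suppose that $\cH_p$ is reducible. We construct a non-K\"ahler solution which is complete whenever $\omega_0$ is. Let $\phi\not\equiv0$ be an invariant function with compact support in $\Mp$.

If $r\ge1$, apply Lemma \ref{lift} to $\Omega_0+\varepsilon\,dd^c\phi$ with $\varepsilon$ small. Outside the support of $\phi$ we have $\lambda=1$, and $|d\rho|$ is unchanged. If $\lambda\equiv1$ for all small $\varepsilon$, then $\phi$ is harmonic by \eqref{lap}, which is impossible. So one of these solutions is non-K\"ahler.

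If $r=0$, then $\omega_0=\Omega_0$ is K\"ahler, and we need some additional symmetry.

\begin{lemma}\label{sym}
There is a compact group $\widetilde G\supset G$ of holomorphic isometries of $(\Mp,\omega_0)$, with the same orbits as $G$, whose isotropy group acts on $\cH_p$ reducibly and without nonzero fixed vectors.
\end{lemma}

\begin{proof}
The map $M'\to\mu(M')$ is a finite covering. The inclusion $\mu(M')\subset\cO$ induces an isomorphism of fundamental groups; in type I this uses that $Gw$ has codimension $n\ge3$. Since $\pi_1(G)=\pi_1(G^\CC)$, it follows that $M'$ is an invariant domain in $G^\CC/S'$, for some $S^0\subset S'\subset S$. By Lemma \ref{CY}, any biholomorphism preserving $\kappa$ and each orbit also preserves $\omega_0$.

In type II, adjoin to $G$ the unit circle of $P/S'\cong\CC^*$, acting on the right. It preserves the orbits and $\kappa$. The isotropy representation on $\cH_p$ becomes that of $C'=G\cap P$ on $\fr g^\CC/\fr p$. This has no fixed vectors, because $C'$ has maximal rank. As $C'$ is generated by $K$ and its centre, Schur's lemma shows that this representation is still reducible.

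In type I, (R1) gives $G^\CC/S'=TQ$, where $Q$ is as in (R3). If $p$ corresponds to $X\in\fr m$, then $\exp(iX)$ identifies $T_pM$ with $\fr m\otimes\CC$. Therefore
\begin{equation}\label{Xperp}
\cH_p\cong X^\perp\otimes\CC
\end{equation}
as $K$-modules. In the list (R3), with $n\geq3$, the group $K$ fixes a nonzero vector of $X^\perp$ only for $Q=\CC\PP^{n/2}$ and $Q=\mathrm G_2/\SU(3)$. In all other cases take $\widetilde G=G$.

In these two cases the fixed space is $\RR IX$, where $I$ is the invariant almost complex structure of $Q$. Adjoin complex conjugation and the antipodal map, respectively. These isometries normalize $G$, so they act holomorphically on $TQ$, and they reverse $I$. The enlarged isotropy group thus acts non-trivially on the invariant line $\CC IX$.
\end{proof}

Choose a $\widetilde G$-invariant orthogonal splitting $\cH=\cH_1\oplus\cH_2$ over $\Mp$, with complex ranks $n_1,n_2>0$. Let $s$ be the arc length of $\omega_0$ normal to the orbits, increasing with $\rho$. Write
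\[
\omega_0=ds\wedge d^cs+\omega_1+\omega_2,\qquad \Theta_0=*(ds\wedge d^cs),\qquad\Theta_j=*\omega_j\quad(j=1,2).
\]
By Lemma \ref{sym}, every $\widetilde G$-invariant $(2n-1)$-form is a combination of $ds\wedge\Theta_0$ and $d^cs\wedge\Theta_0$. Exact forms integrate to zero over the orbits, and $\Theta_0+\Theta_1+\Theta_2$ is closed. Hence there are functions $c_j(s)$ with
\[
d\Theta_j=-c_j\,ds\wedge\Theta_0\quad(j=1,2),\qquad d\Theta_0=(c_1+c_2)\,ds\wedge\Theta_0 .
\]
Differentiating $d^cs\wedge\Theta_j=0$ gives $c_j\nu=dd^cs\wedge\Theta_j$. So $c_j>0$ by \eqref{levi}.

For a positive function $a(s)$, put $b_1=a^{-1/(n-1)}e^{n_2\phi}$, $b_2=a^{-1/(n-1)}e^{-n_1\phi}$ and
\[
\omega=a^{-1}ds\wedge d^cs+b_1^{-1}\omega_1+b_2^{-1}\omega_2 .
\]
Then $\omega^n=\omega_0^n$ and $\omega^{n-1}/(n-1)!=a\Theta_0+b_1\Theta_1+b_2\Theta_2$. Since $ds\wedge\Theta_j=0$ for $j=1,2$, the balanced condition is $a'+(c_1+c_2)a=c_1b_1+c_2b_2$. In terms of $y=a^{n/(n-1)}$ this is the linear equation
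\begin{equation}\label{ode}
\frac{n-1}{n}\,y'=c_1\,(e^{n_2\phi}-y)+c_2\,(e^{-n_1\phi}-y).
\end{equation}

Take the solution which equals $1$ to the left of the support of $\phi$. It is defined on the whole interval. Since $c_1,c_2>0$, it stays between the least and the greatest of the values of $e^{n_2\phi}$ and $e^{-n_1\phi}$. Thus $\omega$ is uniformly equivalent to $\omega_0$. It equals $\omega_0$ to the left of the support of $\phi$, so it is smooth on all of $M$.

A K\"ahler solution is real analytic, because its local potentials solve an analytic elliptic Monge--Amp\`ere equation. The forms $\omega$ and $\omega_0$ agree on an open set, but they differ where $\phi\neq0$. Hence $\omega$ is not K\"ahler. This proves (2).

\subsection{Completeness}
Call \emph{outer} the end of $M$ towards which $\rho$ increases. If there is no singular orbit, there is also an \emph{inner} end, which has finite volume.

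We begin with $\omega_0$. Contracting $\Psi$ with $Y_1,\dots,Y_r$ gives a basic holomorphic $m$-form $\Psi_0$, and $\Omega_0^m$ is a constant multiple of $\Psi_0\wedge\overline\Psi_0$. So $\Omega_0$ induces Ricci-flat K\"ahler metrics on the local leaf spaces of $\cV$. The normal arc length $s$ descends to these spaces with $|ds|=1$. By \eqref{lap}, its Laplacian there is $\mathcal A'/\mathcal A$, where $\mathcal A=dV/ds$. Bochner's formula gives
\[
(\Delta s)'=-|\operatorname{Hess}s|^2\le-\frac{(\Delta s)^2}{2m-1},
\]
so $\mathcal A^{1/(2m-1)}$ is positive and concave. Hence an end is at infinite distance for $\omega_0$ if and only if it has infinite volume. In particular, if $M$ has a singular orbit and infinite volume, then $\omega_0$ is complete, and so are the solutions of Section \ref{reducible}.

Suppose next that $M$ has finite volume, so that $f$ is bounded. Let $\omega$ be any solution, and define $s$ and $\mathcal A$ with respect to $\omega$. By \eqref{flux}, $\Phi_f=\mathcal A\,df/ds$ is positive and nondecreasing. Thus both $\int ds/\mathcal A$ and $\int\mathcal A\,ds$ converge at the outer end. Then $\int ds$ converges too, and $\omega$ is incomplete.

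There remains the case of infinite volume and no singular orbit, where $\kappa=0$.

Let $r=0$. Then $\omega_0=dd^cu$ with $du=\varphi\,d\rho$, and the flux of $u$ for $\omega_0$ is $na_n\varphi^n=nV$. For any solution $\omega$, the arithmetic--geometric mean inequality gives $\tr_\omega\omega_0\ge n$. As the flux of $u$ for $\omega$ is positive and $V\to0$ at the inner end, \eqref{flux} shows that this flux is at least $nV$. Therefore $|du|_\omega\ge|du|_{\omega_0}$. The inner end is at finite distance for $\omega_0$, hence also for $\omega$.

Let $r\ge1$. For any positive function $U(\rho)$ with $U'>0$, define $\psi>0$ by $a_m\psi^m=U$. As in Lemma \ref{CY}, $\Omega=d(\psi\,d^c\rho)$ is a transverse K\"ahler form, now with $\lambda=V'/U'$. By \eqref{flux} and \eqref{power}, the solution given by Lemma \ref{lift} satisfies
\[
|d\rho|^2=m\,a_m\psi^{m-1}/V' .
\]
Choose $U=V$ near the outer end. At the inner end, let $U$ tend to zero so fast that $\int d\rho/|d\rho|$ diverges. The solution is then complete. Since $U\not\equiv V$, the function $\lambda$ is not constant, and the solution is non-K\"ahler.

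As $\rk G-\rk K=2r+1$, the proof of Theorem A is complete. \qed

\section{Proof of Theorem B}

\subsection{Necessity}
Let $(J,\Psi)$ be an invariant pair on $M$. If $G$ is abelian, Proposition \ref{abelian} gives (a), or (b) with $C=G$. Otherwise $M$ is non-compact. If all its orbits are principal, Lemma \ref{flag} gives (b). In the remaining case, $M$ is the normal bundle of a singular orbit $N$.

In type I, $\TT$ acts freely and $Q=N/\TT=G/H$ is a finite cover of $Gw$. By (R1) and (R3), it is a rank one symmetric space. The group $H$ acts on a $\TT$-orbit by translations, so $N=G\times_H\TT$. The normal bundle of $N$ is the pull-back of the normal bundle of $Gw$, hence it is $G\times_H(\TT\times\fr m)$. The form $\Psi_0$ restricts to a nonzero invariant top form on the totally real submanifold $Q\subset M/\TT$, so $Q$ is orientable. This gives (c).

In type II, $N$ is a complex submanifold. By adjunction, $\Psi$ identifies $\cK_N$ with the determinant of the normal bundle $E$. This gives (d).

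\subsection{Sufficiency}
By Theorem A, it suffices to construct an invariant pair $(J,\Psi)$. We also check the volume conditions in Theorem A(3).

In (a), and in (b) with $C=G$, the manifold is an abelian Lie group, and we take a translation-invariant pair. Every end has infinite volume.

In (b) with $C\ne G$, write $F=G^\CC/P$ and consider the even-dimensional abelian group $A=C/K\times\RR$. The homomorphism
\[
\hat\delta\colon A\to\CC^*,\qquad\hat\delta(cK,x)=\delta_F(c)e^x,
\]
is onto. Choose a complex Lie group structure on $A$ for which $\hat\delta$ is holomorphic. The map $C\to A$ extends to a holomorphic homomorphism $P\to C^\CC\to A$, and
\[
G^\CC\times_PA=G\times_CA\cong\RR\times G/K .
\]
The canonical bundle of this principal $A$-bundle is the pull-back of $\cK_F$. It is trivialized by the invariant section $\Psi\colon[g,a]\mapsto[g,\hat\delta(a)]$. Translation by $x\in\RR$ multiplies $\Psi$ by $e^x$, so the volume is infinite.

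In (c), make $\TT$ a complex torus and extend $H\to\TT$ holomorphically to $H^\CC$. By Mostow's decomposition \cite{Mo}, $M\cong G^\CC\times_{H^\CC}\TT$. Orientability means that $H$, and hence $H^\CC$, acts on $\fr m^\CC$ with determinant one. So $G^\CC/H^\CC$, and therefore $M$, has an invariant holomorphic volume form. Since $G^\CC$ acts on $M$, we have $\mu(M)=\cO$, and the volume is infinite by Lemma \ref{volume}.

In (d), the canonical bundle of the total space is the pull-back of $\cK_N\otimes\det E^*$, so it has an invariant trivialization. Dilations of the fibres rescale this trivialization, so the volume is again infinite.

\subsection{The K\"ahler cases}
We have $(\fr g/\fr k)\otimes\CC\cong\CC\oplus\cH_p\oplus\overline{\cH_p}$. Hence the irreducibility of $\cH_p$ depends only on $(G,K)$, and not on $J$. In view of Theorem A and of the equality $\dim C/K=\rk G-\rk K$, it remains to list the cases where $\cH_p$ is irreducible. In all of them $G$ is non-abelian and $r=0$.

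In (b), the model above has $\cH_p\cong T_oF\oplus\CC^r$, and $C$ is generated by $K$ and its centre. So $\cH_p$ is irreducible exactly when $\dim C/K=1$ and $F$ is isotropy irreducible.

Suppose that there is a singular orbit. In type I we have $M=TQ$. By (R3), the module \eqref{Xperp} is irreducible exactly for spheres and real projective spaces with $\fr g=\fr{so}(n+1)$ and $n\ge4$. Note that it splits for $\fr{so}(4)$ and for $\fr{spin}(7)$, where $K$ acts through $\mathrm{SO}(2)$ and $\SU(3)$.

In type II, the irreducibility of $\fr g^\CC/\fr p$ forces $P'=P$ or $P'=G^\CC$ in Lemma \ref{kappa}. If $P'=P$, then $N$ is an isotropy irreducible flag manifold of dimension $n-1$, and $E=\cK_N$. If $P'=G^\CC$, then $N$ is a point and $G\subset\SU(n)$ is transitive on $S^{2n-1}$. So $G$ is $\SU(n)$ or $\mathrm{Sp}(n/2)$, and $\cH_p$ is reducible for the latter. Conversely, $\cH_p$ is irreducible in each of the listed cases. This proves Theorem B. \qed

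\subsection{Dimension six}

\begin{proof}[Proof of Corollary C]
Let $M$ be simply connected with an invariant balanced non-K\"ahler $\SU(3)$-structure. By Proposition \ref{abelian}, $G$ is not abelian and $M$ is non-compact. Let $F$ be as in Lemma \ref{flag}. A simple ideal of $\fr g$ acting trivially on $F$ would lie in $[\fr c,\fr c]\subset\fr k$, so there is none. Let $\fr z$ be the centre of $\fr g$. By effectiveness, $\fr z\cap\fr k=0$.

If $F=\CC\PP^1$, then $\fr k\subset\ker d\delta_F=\fr z$. So $\fr k=0$, $\dim\fr z=2$ and $b_1(G/K)=2$. Adding a singular orbit lowers $b_1$ by at most one, which contradicts $\pi_1(M)=1$. The case $F=\CC\PP^2$ is excluded because $\cH_p$ is reducible. Hence $F=\CC\PP^1\times\CC\PP^1$ and $r=0$. Now $\fr k=\ker d\delta_F$ contains $\fr z$, so $\fr z=0$ and $(\fr g,\fr k)=(\fr{su}(2)\oplus\fr{su}(2),\Delta\RR)$.

If there is no singular orbit, we obtain the first manifold. A singular orbit of type I gives $TS^3$. In type II we have $\PP(E)=D=G^\CC/P=\CC\PP^1\times\CC\PP^1$. Either $N=D$ and $E=\cK_N$, or $N=\CC\PP^1$ and $E=\cO(k)\otimes\CC^2$. In the latter case $\det E=\cK_N$ gives $k=-1$. The converse and the statement on completeness follow from Theorem B.
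\end{proof}

\begin{remark}
The product of $\cK_{\CC\PP^1}$ with an elliptic curve, acted on by $\mathrm{SO}(3)\times T^2$, belongs to (d). It therefore carries complete invariant balanced non-K\"ahler $\SU(3)$-structures. Its group diagram has Lie algebras $(\fr{su}(2)\oplus2\RR,\RR,\{0\})$. So the non-existence statement for non-compact manifolds in the remark following the proof of \cite[Theorem B]{AS} does not hold. The statement of that theorem is unaffected, and it follows from Corollary C.
\end{remark}

\begin{remark}
In higher dimensions there are simply connected complete examples of other kinds. For $n=4$, case (d) includes the canonical bundle of a Calabi--Eckmann threefold $S^3\times S^3$, with $\fr g=2\,\fr{su}(2)\oplus\RR$. This complex manifold admits no K\"ahler metric at all. For $n=5$, case (b) gives complete examples with two ends on $\RR\times\SU(2)^3$.
\end{remark}

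\end{document}
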